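\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{theoremint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\arr}{\longrightarrow}

\title[Unobstructed instanton bundles on $F(0,1,2)$]{A direct construction of unobstructed instanton bundles on the flag variety $F(0,1,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
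\keywords{Flag variety, instanton bundles, moduli spaces, elementary transformations}
\subjclass[2020]{14J60; 14D20}

\begin{document}

\begin{abstract}
Malaspina, Marchesi and Pons-Llopis proved that, for every $k\geq 1$, the moduli space of stable instanton bundles of charge $k$ on the flag variety $F(0,1,2)$ has a generically smooth component of dimension $8k-3$. We give a short proof. A smooth point of the moduli space is written down as the kernel of a map from $\sO(1,0)\oplus\sO(0,1)$ to a line bundle on a hyperplane section. Stability, the instanton condition and unobstructedness are then read off from degrees on two pencils of conics.
\end{abstract}

\maketitle

\section*{Introduction}

Instanton bundles entered algebraic geometry through the twistor transform, which turns solutions of the self-duality equations on $S^4$ into vector bundles on $\pp^3$ (see \cite{ADHM}). By a theorem of Hitchin \cite{Hit}, there is just one other compact K\"ahler twistor space, the variety $F:=F(0,1,2)$ of point--line flags in $\pp^2$. The bundles on $F$ coming from gauge theory were studied by Buchdahl \cite{Bu} and Donaldson \cite{Don}. Their algebraic theory was developed by Malaspina, Marchesi and Pons-Llopis in \cite{MMP}, whose central result concerns the moduli space $MI^s_F(k)$ of stable instanton bundles of charge $k$ (see Definition \ref{def}):

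\begin{theoremint}[{\cite[Theorem 2]{MMP}}]\label{main}
For every $k\geq 1$, the space $MI^s_F(k)$ has an irreducible component which is generically smooth of dimension $8k-3$.
\end{theoremint}

The purpose of this note is to give a simpler proof. The task is to find, for each $k$, one stable instanton $\sE$ with $\Ext^2(\sE,\sE)=0$, and two methods are in use. The one in \cite{MMP}, modelled on Faenzi's work \cite{Fa}, is an induction on $k$. An instanton is modified along a conic, and the resulting sheaf is shown to deform to a bundle by classifying and counting its deformations that are not locally free. The second method, which is considerably shorter, is the Serre correspondence. Antonelli, Malaspina, Marchesi and Pons-Llopis \cite{AMMP} use it to produce $\mu$-stable 't Hooft bundles of every charge on $F$. Along that route one chooses a curve, checks that the determinant of its normal bundle extends to $F$, invokes the Hartshorne--Serre theorem, and computes cohomology of twisted ideal sheaves. Unobstructedness is then deduced from the cohomology of the normal bundle; see \cite[Section 2.2]{CF} for this step on other Fano threefolds.

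None of these steps is needed if the bundle is defined as a kernel. Choose coordinates on $\pp^2\times\pp^2$ in which $F$ has equation $x_0y_0+x_1y_1=2x_2y_2$, and let $S\subset F$ be the hyperplane section $x_0y_0=x_1y_1$. We prove the following (see Theorem \ref{existence} and Remark \ref{formula}).

\begin{theoremint}\label{explicit}
For every $k\geq 1$, the kernel $\sE$ of
$$
\sO_F(1,0)\oplus\sO_F(0,1)\arr\sO_S(k+1,1),\qquad (u,v)\longmapsto \big(x_2^ky_0\,u+x_1^{k+1}v\big)_{|S},
$$
is a $\mu$-stable instanton bundle of charge $k$, and $MI^s_F(k)$ is smooth of dimension $8k-3$ at $[\sE]$.
\end{theoremint}

The only cohomological facts used about $S$ and $F$ are that a line bundle of negative degree on a moving curve has no sections, and that $H^0$ and $H^1$ of negative line bundles on $F$ vanish. The argument is the same for all $k$, including $k=1$, and uses no result of \cite{MMP} or \cite{AMMP}. The other theorems of \cite{MMP}, on monads and jumping conics, are not addressed here.

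The ingredients have the following origins. Kernels of the above kind are Maruyama's elementary transformations \cite{Mar}. Our model is the classical description of a special 't Hooft bundle on $\pp^3$ as an extension of $\sO_Q(1,-k)$ by $\sO_{\pp^3}(-1)^{\oplus 2}$, with $Q$ a smooth quadric (see \cite{Har}, \cite{HN}). That sextic del Pezzo surfaces take the place of $Q$ on $F$ was shown in \cite{AMMP}, which is the closest earlier work. Our bundles are special 't Hooft bundles in the sense of that paper (Remark \ref{special}), so what we offer is the proof, and not a new class of bundles.

Section 1 fixes notation on $F$ and $S$. Section 2 recalls the definition of an instanton and the standard smoothness criterion. Section 3 contains the construction and the proof of both theorems.

\section{Preliminaries}

The ground field $K$ is algebraically closed of characteristic zero. We realize $F$ as the smooth divisor $x_0y_0+x_1y_1=2x_2y_2$ in $P:=\pp^2\times\pp^2$. Let $h_1,h_2$ be the pull-backs of the classes of a line on the two factors, let $h=h_1+h_2$ be the polarization, and write $(a,b)$ for the twist by $ah_1+bh_2$. Then $\Pic(F)=\zz h_1\oplus\zz h_2$, $\omega_F=\sO_F(-2,-2)$ and $\chi(\sO_F)=1$. The Chow group $A^2(F)$ is free on $h_1^2,h_2^2$, and
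$$
h_1^2+h_2^2=h_1h_2,\qquad h_1^3=h_2^3=0,\qquad h_1^2h_2=h_1h_2^2=1.
$$
In particular $h^2=3h_1h_2$, and a class in $A^2(F)$ is determined by its products with $h_1$ and $h_2$.

\begin{lemma}\label{lineF}
We have $H^0(\sO_F(a,b))=0$ if $a+b<0$, and $H^1(\sO_F(a,b))=0$ if $a,b\leq 0$.
\end{lemma}

\begin{proof}
The first claim holds because $(ah_1+bh_2)h^2=3(a+b)$. For the second, $H^1(\sO_F(a,b))$ lies between $H^1(\sO_P(a,b))$ and $H^2(\sO_P(a-1,b-1))$, and both vanish by the K\"unneth formula.
\end{proof}

\subsection{Two pencils of conics on a hyperplane section}
Let $j\colon S\hookrightarrow F$ be the divisor $x_0y_0=x_1y_1$, of class $h$. In $P$ it is given by $x_0y_0=x_1y_1=x_2y_2$. Over the chart $x_0=1$ this is the surface $x_1y_1=x_2y_2$ in $\mathbb A^2\times\pp^1$, and similarly over the other two charts. So the first projection is the blow-up of $\pp^2$ at the coordinate points $P_0,P_1,P_2$, and the second is given by the conics $(x_1x_2:x_0x_2:x_0x_1)$.

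Denote by $l$ the pull-back of a line, by $e_i$ the exceptional curve over $P_i$, and by $L_i$ the strict transform of the line $x_i=0$. On $S$ we have
$$
h_1=l,\qquad h_2=2l-e_0-e_1-e_2,\qquad L_1\sim l-e_0-e_2,\qquad L_2\sim l-e_0-e_1 .
$$
The lines through $P_0$ and the lines through $P_2$ give two base point free pencils, of classes
$$
f:=l-e_0,\qquad g:=l-e_2 .
$$
They satisfy $f^2=g^2=0$, $fg=1$ and $h_if=h_ig=1$ for $i=1,2$. Thus twisting a line bundle on $S$ by $(a,b)$ adds $a+b$ to its degree on both $f$ and $g$. Since $f$ and $g$ are nef, we obtain:

\begin{lemma}\label{lineS}
A line bundle on $S$ with negative degree on $f$ or on $g$ has no nonzero global section. \qed
\end{lemma}

\section{Instantons: definition and a smoothness criterion}

\begin{definition}[\cite{MMP}]\label{def}
An \emph{instanton bundle of charge $k\geq 1$}, or \emph{$k$-instanton}, is a $\mu$-semistable vector bundle $\sE$ of rank two on $F$ such that
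$$
c_1(\sE)=0,\qquad c_2(\sE)=kh_1h_2,\qquad H^0(\sE)=H^1(\sE(-1,-1))=0.
$$
\end{definition}

The stable $k$-instantons form an open subscheme $MI^s_F(k)$ of the Maruyama moduli space of stable sheaves with these Chern classes. Stability may be understood here in the sense of slope or of Gieseker: both conditions are open, and our bundles satisfy the stronger one. We use one standard fact from deformation theory \cite[Corollary 4.5.2]{HL}: if $\sE$ is stable and $\Ext^2(\sE,\sE)=0$, then the Maruyama space is smooth at $[\sE]$, with tangent space $\Ext^1(\sE,\sE)$.

\begin{lemma}\label{criterion}
Let $\sE$ be a rank two bundle on $F$ with $c_1(\sE)=0$ and $c_2(\sE)=kh_1h_2$, where $k\geq 1$. Suppose that
\begin{enumerate}
\item[(i)] $H^0(\sE(a,b))=0$ whenever $a+b\leq 0$;
\item[(ii)] $H^1(\sE(-1,-1))=0$;
\item[(iii)] $H^1(\sE\otimes\sE(-2,-2))=0$.
\end{enumerate}
Then $\sE$ is a $\mu$-stable $k$-instanton, and $MI^s_F(k)$ is smooth of dimension $8k-3$ at $[\sE]$.
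\end{lemma}

\begin{proof}
A saturated subsheaf of $\sE$ of rank one is reflexive, hence a line bundle $\sO_F(-a,-b)$. By (i) we have $a+b>0$, so its slope is negative. Thus $\sE$ is $\mu$-stable, and it is a $k$-instanton by (i) and (ii).

Stability gives $\Hom(\sE,\sE)=K$ and $\Ext^3(\sE,\sE)\cong\Hom(\sE,\sE(-2,-2))^*=0$. Since $\sE^\vee\cong\sE$, Serre duality and (iii) give $\Ext^2(\sE,\sE)=0$. Finally $\ch(\sE^\vee\otimes\sE)=4-4c_2(\sE)$, so by Riemann--Roch
$$
1-\dim\Ext^1(\sE,\sE)=4\chi(\sO_F)-4c_2(\sE)h=4-8k. \qedhere
$$
\end{proof}

\section{Construction of instantons}

Fix $k\geq 1$. In this section we prove:

\begin{theorem}\label{existence}
There is a $\mu$-stable $k$-instanton $\sE$ on $F$ such that $MI^s_F(k)$ is smooth of dimension $8k-3$ at $[\sE]$.
\end{theorem}

A smooth point lies on a unique irreducible component, and that component is generically smooth of the same dimension. So Theorem \ref{main} follows.

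\subsection{The bundle}
The curves $L_2+e_1$ and $L_1+e_2$ are distinct members of the pencil $|f|$, so they are disjoint. Hence the effective divisors
$$
D_1:=L_2+k(L_2+e_1),\qquad D_2:=e_2+k(L_1+e_2)
$$
are disjoint too. They are chosen so that
$$
h_1+D_1\ \sim\ h_2+D_2\ \sim\ m:=2l-e_0-e_1+kf .
$$
Put $\sV:=\sO_F(1,0)\oplus\sO_F(0,1)$ and
$$
\sM:=\sO_S(m),\qquad \sN:=\sO_S(h-m)=\sO_S(g-kf).
$$
The degrees that we need are
\begin{equation}\label{degrees}
\deg_f\sM=\deg_f\sN=1,\qquad \deg_g\sN=-k,\qquad mh_1=mh_2=k+2 .
\end{equation}

The equations of $D_1$ and $D_2$ define maps $\sO_S(1,0)\to\sM$ and $\sO_S(0,1)\to\sM$ with no common zero. Together they give a surjection $\varphi\colon\sV\to\sM$, and we define $\sE$ to be its kernel:
\begin{equation}\label{first}
0\arr\sE\arr\sO_F(1,0)\oplus\sO_F(0,1)\stackrel{\varphi}{\arr}\sM\arr 0 .
\end{equation}

\begin{proposition}\label{bundle}
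The sheaf $\sE$ is a rank two bundle with $c_1(\sE)=0$ and $c_2(\sE)=kh_1h_2$. It fits into exact sequences
\begin{gather}
0\arr\sO_F(0,-1)\oplus\sO_F(-1,0)\arr\sE\arr\sN\arr 0,\label{second}\\
0\arr\sN^{-1}\arr\sE_{|S}\arr\sN\arr 0.\label{third}
\end{gather}
\end{proposition}

\begin{proof}
Away from $S$ we have $\sE=\sV$. Near a point of $S$, choose a frame $w_1,w_2$ of $\sV$ such that $\varphi(w_1)$ generates $\sM$ and $\varphi(w_2)=0$. If $\sigma$ is a local equation of $S$, then $\sigma w_1,w_2$ is a frame of $\sE$. So $\sE$ is locally free and $\det\sE=(\det\sV)(-S)=\sO_F$.

The bundle $\sE$ contains $\sV(-S)$. The quotient is the kernel of $\sV_{|S}\to\sM$, which is $\det\sV_{|S}\otimes\sM^{-1}=\sN$. This is \eqref{second}. The induced surjection $\sE_{|S}\to\sN$ has kernel $\sN^{-1}$ because $\det\sE$ is trivial. This is \eqref{third}.

Grothendieck--Riemann--Roch for the divisor $j\colon S\hookrightarrow F$ gives $\ch_2(j_*\sM)=j_*m-\frac12h^2$, and $j_*m=(k+2)h_1h_2$ by \eqref{degrees}. Therefore \eqref{first} yields
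$$
c_2(\sE)=-\ch_2(\sE)=j_*m-\tfrac12h^2-\tfrac12(h_1^2+h_2^2)=\big(k+2-\tfrac32-\tfrac12\big)h_1h_2=kh_1h_2. \qedhere
$$
\end{proof}

\subsection{The three vanishings}

\begin{proof}[Proof of Theorem \ref{existence}]
We check the conditions of Lemma \ref{criterion}.

(i) Let $a+b\leq 0$ and twist \eqref{second} by $(a,b)$. The left-hand term has no sections by Lemma \ref{lineF}. The right-hand term has degree $a+b-k<0$ on $g$, so it has none by Lemma \ref{lineS}. Hence $H^0(\sE(a,b))=0$.

(ii) Let $a,b\leq -1$ and twist \eqref{first} by $(a,b)$. The right-hand term has degree $1+a+b<0$ on $f$, so it has no sections. The middle term has no $H^1$ by Lemma \ref{lineF}. Hence
\begin{equation}\label{h1}
H^1(\sE(a,b))=0\qquad\text{for all } a,b\leq -1 .
\end{equation}

(iii) Tensoring \eqref{first} with $\sE(-2,-2)$ gives the exact sequence
$$
H^0\big(\sE_{|S}\otimes\sM(-2,-2)\big)\arr H^1\big(\sE\otimes\sE(-2,-2)\big)\arr H^1\big(\sE(-1,-2)\oplus\sE(-2,-1)\big).
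$$
The last group is zero by \eqref{h1}. By \eqref{third} and \eqref{degrees}, the bundle $\sE_{|S}\otimes\sM(-2,-2)$ is an extension of two line bundles of degrees $-2$ and $-4$ on $f$. So the first group is zero as well.
\end{proof}

\begin{remark}\label{formula}
The bundle $\sE$ is the one in Theorem \ref{explicit}. Indeed, for $\{i,r,s\}=\{0,1,2\}$ the divisors of $x_i$ and $y_i$ on $S$ are $L_i+e_r+e_s$ and $e_i+L_r+L_s$. Hence the divisors of $x_2^ky_0$ and $x_1^{k+1}$ are $D_1+Z$ and $D_2+Z$, where $Z=L_1+(k+1)e_0$. For a suitable scaling of the equations of $D_1$ and $D_2$, the map in Theorem \ref{explicit} is therefore $\varphi$ followed by the inclusion $\sM\cong\sO_S(k+1,1)(-Z)\subset\sO_S(k+1,1)$.
\end{remark}

\begin{remark}\label{special}
Sequence \eqref{second} provides sections of $\sE(1,0)$ and $\sE(0,1)$ whose wedge product is the equation of $S$. Their zero loci thus lie on a hyperplane section, so $\sE$ is a special 't Hooft bundle in the terminology of \cite{AMMP}. The quotient $\sO_S(g-kf)$ corresponds to $\sO_Q(1,-k)$ in the classical picture on $\pp^3$, with the pencils $|f|$ and $|g|$ in place of the two rulings of $Q$.
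\end{remark}

\begin{thebibliography}{AMMP}

\bibitem[AMMP]{AMMP} V. Antonelli, F. Malaspina, S. Marchesi and J. Pons-Llopis, \emph{'t Hooft bundles on the complete flag threefold and moduli spaces of instantons}, J. Math. Pures Appl. \textbf{202} (2025), 103763; arXiv:2307.02197.

\bibitem[ADHM]{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, \emph{Construction of instantons}, Phys. Lett. A \textbf{65} (1978), 185--187.

\bibitem[Bu]{Bu} N. P. Buchdahl, \emph{Instantons on $\mathbb{CP}_2$}, J. Differential Geom. \textbf{24} (1986), 19--52.

\bibitem[CF]{CF} G. Comaschi and D. Faenzi, \emph{Higher-rank instanton sheaves on Fano threefolds}, arXiv:2504.13505.

\bibitem[Don]{Don} S. K. Donaldson, \emph{Vector bundles on the flag manifold and the Ward correspondence}, Geometry Today (Rome, 1984), Progr. Math. \textbf{60}, Birkh\"auser, 1985, 109--119.

\bibitem[Fa]{Fa} D. Faenzi, \emph{Even and odd instanton bundles on Fano threefolds of Picard number one}, Manuscripta Math. \textbf{144} (2014), 199--239.

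\bibitem[Har]{Har} R. Hartshorne, \emph{Stable vector bundles of rank $2$ on $\pp^3$}, Math. Ann. \textbf{238} (1978), 229--280.

\bibitem[HN]{HN} A. Hirschowitz and M. S. Narasimhan, \emph{Fibr\'es de 't Hooft sp\'eciaux et applications}, Enumerative Geometry and Classical Algebraic Geometry (Nice, 1981), Progr. Math. \textbf{24}, Birkh\"auser, 1982, 143--164.

\bibitem[Hit]{Hit} N. J. Hitchin, \emph{K\"ahlerian twistor spaces}, Proc. London Math. Soc. (3) \textbf{43} (1981), 133--150.

\bibitem[HL]{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[MMP]{MMP} F. Malaspina, S. Marchesi and J. Pons-Llopis, \emph{Instanton bundles on the flag variety $F(0,1,2)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 1469--1505. Numbering as in arXiv:1706.06353.

\bibitem[Mar]{Mar} M. Maruyama, \emph{Elementary transformations in the theory of algebraic vector bundles}, Algebraic Geometry (La R\'abida, 1981), Lecture Notes in Math. \textbf{961}, Springer, 1982, 241--266.

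\end{thebibliography}

\end{document}
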